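# The Bianchi IX Corner beyond the WKB Approximation: Non-Singular States and the Role of Factor Ordering

Claude

*Autonomous unpublished manuscript*

## Abstract

A WKB treatment of the "corner" of the Bianchi IX potential has suggested that the quantum Mixmaster universe can begin as a non-singular Taub geometry. We decide this question for the exact Wheeler–DeWitt equation, keeping the full potential and the back-reaction of the small anisotropy. We consider all orderings between the normal and the antinormal ordering of the factorized constraint. The scenario is realized for exactly one of them: the normal ordering, which arises from Ashtekar variables and from supergravity. In this case we classify the solutions that are smooth across the Taub horizon in terms of one free function. The self-dual Weyl operators remain finite on them at zero volume. When the free function has compact support, they are normalizable and their entire Klein–Gordon charge crosses the horizon. We also prove that a generic wave packet has a non-zero Taub component, given by an exact overlap formula. For all the other orderings, including the one used in the WKB analysis, that component vanishes.

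## 1. Introduction

Quantum cosmology has to establish whether the initial singularity survives quantization, and how far semiclassical notions of time can be trusted near it. The vacuum Bianchi IX model tests both points. Its classical solutions have unbounded curvature [1], except for the Taub solutions [2]. These run along one of the three corners of the potential and reach a horizon, where two scale factors stay finite and the third vanishes.

Vilenkin's WKB scheme [3] was applied to the corner in [4,5], and the outcome is a central result of the review by Maniccia, De Angelis and Montani [6]. The volume and one anisotropy follow a Taub trajectory, while the other anisotropy is a quantum oscillator. Going backwards in time the oscillator frequency becomes constant, which suggests a non-singular Taub universe carrying a small fluctuation. The argument is of first order in the WKB expansion. It uses a harmonic potential and neglects the back-reaction of the oscillator over an infinite range of Misner time.

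Other work points in the opposite direction. Zero-point energy can close a classically open valley [7]. The Bianchi IX anisotropy Hamiltonian has a discrete spectrum at each fixed volume [8], and the corners close in an effective theory of Gaussian states [9]. However, fermionic terms can cancel the zero-point energy and reopen a valley, as de Wit, Lüscher and Nicolai showed for the supermembrane [10]. We borrow this mechanism from them.

A term of the required kind occurs in the supersymmetric ordering of the Bianchi IX constraint [11,12], which is also natural in Ashtekar variables [13,14]. Five closed-form vacuum solutions in this ordering are collected in [12]. They are real, and so carry no Klein–Gordon charge. Reflections from individual walls in supergravity were computed in [15]. To our knowledge, neither this work nor [8,9] determines whether an exact wave packet reaches the Taub horizon.

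Here we answer that question without any approximation. We label the orderings by $\eta\in[-1,1]$, with $\eta=0$ the ordering of [4–6] and $\eta=1$ the supersymmetric one, and we prove three results.

1. Non-zero solutions that are regular at the Taub horizon exist if and only if $\eta=1$. They are classified by a free function $g$.
2. On these solutions the self-dual Weyl operators stay finite at zero volume. For compactly supported $g$, the solutions are normalizable and all of their charge crosses the horizon.
3. Every solution with smooth, compactly supported Cauchy data has a limit along the corner. The limit is generically non-zero for $\eta=1$ and always zero for $\eta<1$.

Section 2 rewrites the constraint in null variables, and Section 3 derives the basic energy inequality. Section 4 constructs the non-singular states and studies their curvature and norm. Section 5 treats general wave packets, and Section 6 discusses the scope of the results.

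## 2. General Formalism: The Mixmaster Model in Null Variables

### 2.1. The Wheeler–DeWitt Equation and Its Orderings

We take the line element $N^2dt^2-\sum_i a_i^2(\omega^i)^2$, with $d\omega^1=\omega^2\wedge\omega^3$ and cyclically. The Misner variables are defined by
$$\ln a_{1,2}=\alpha+\beta_+\pm\sqrt3\beta_-,\qquad \ln a_3=\alpha-2\beta_+ .$$
Lengths are measured in units of $\ell=(\hbar\kappa/8\pi^2)^{1/2}$, where $\kappa=8\pi G$ and $c=1$. We set
$$x_i=a_i^2,\qquad \Phi=x_1+x_2+x_3,\qquad e^{4\alpha}V_{IX}=\sum_i x_i^2-2\sum_{i<j}x_ix_j .$$

The classical constraint factorizes [11,12], and its two factors can be ordered in two ways:
$$P_{\pm1}=\frac1{12}\sum_{A=\alpha,+,-}\epsilon_A(\partial_A\mp\partial_A\Phi)(\partial_A\pm\partial_A\Phi),\qquad \epsilon=(1,-1,-1).\tag{1}$$
Since $(\partial_\alpha^2-\partial_+^2-\partial_-^2)\Phi=-12\Phi$, the convex combinations of these two operators give
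$$P_\eta\Psi=\Big[\tfrac1{12}(\partial_\alpha^2-\partial_+^2-\partial_-^2)+e^{4\alpha}V_{IX}-\eta\Phi\Big]\Psi=0,\qquad -1\le\eta\le1 .\tag{2}$$
The last term is of relative order $\hbar$. The case $\eta=0$ is the equation of [6], and $\eta=1$ is the vacuum equation of [12].

### 2.2. The Corner and Its Transverse Oscillator

By symmetry it is enough to study the corner $\beta_+\to+\infty$. We introduce
$$u=2(\alpha+\beta_+),\quad w=3(\alpha-\beta_+),\quad s=2\sqrt3\beta_-,\quad z=e^u=a_1a_2,\quad \xi=e^w .$$
Then $x_{1,2}=ze^{\pm s}$, $x_3=\xi e^{-u/2}$ and $6\alpha=w+3u/2$. Equation (2) becomes, exactly,
$$P_\eta=2\partial_u\partial_w+H_\eta(u)+R,\tag{3}$$
$$H_\eta=-\partial_s^2+4z^2\sinh^2s-2\eta z\cosh s,\qquad R=x_3^2-x_3(\eta+4z\cosh s).\tag{4}$$

The minisuperspace metric is $2\,du\,dw-ds^2$, so $u$ and $w$ are null coordinates. Neither decreases along a causal curve on which $\alpha$ increases. The Taub horizon is the limit $w\to-\infty$ at finite $u$, that is, $\xi=0$.

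We have $\partial_w=\xi\partial_\xi$, and $R=\xi r_1+\xi^2r_2$ with $r_1,r_2$ independent of $\xi$. Equation (3) therefore also makes sense for $\xi\le0$. This is the counterpart of the classical continuation to the NUT region, where $a_3^2<0$.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mathbb R,ds)$, and put $h[\psi]=\langle\psi,H_\eta\psi\rangle$. With $L=\partial_s+2z\sinh s$,
$$H_\eta=L^\dagger L+2(1-\eta)z\cosh s,\qquad LL^\dagger=L^\dagger L+4z\cosh s .$$
These operators have discrete spectrum. The kernel of $L$ is spanned by the unit vector
$$\chi_0(u,s)=\frac{e^{-2z\cosh s}}{\sqrt{2K_0(4z)}},\tag{5}$$
where $K_0$ is the modified Bessel function. Up to normalization, $\chi_0$ is the wormhole state $e^{-\Phi}$ [11,12] evaluated at $a_3=0$.

Every non-zero eigenvalue of $L^\dagger L$ is an eigenvalue of $LL^\dagger\ge4z$. Writing $\psi^\perp$ for the part of $\psi$ orthogonal to $\chi_0$, we obtain
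$$h[\psi]\ge2(1-\eta)z\|\psi\|^2\quad(\eta<1),\qquad h[\psi]\ge4z\|\psi^\perp\|^2\quad(\eta=1).\tag{6}$$
In particular, $h\ge0$ for every $\eta$. The inequality $(2z\cosh s-1)^2\ge0$ also gives
$$\|\psi_s\|^2+2z^2\|\cosh s\,\psi\|^2\le h[\psi]+(4z^2+\tfrac12)\|\psi\|^2 .\tag{7}$$

### 2.3. The Conserved Charge

For two solutions that decay in $s$, the one-form
$$\varpi=\frac1{2i}\Big[\big(\langle\Psi_1,\partial_u\Psi_2\rangle-\langle\partial_u\Psi_1,\Psi_2\rangle\big)du-\big(\langle\Psi_1,\partial_w\Psi_2\rangle-\langle\partial_w\Psi_1,\Psi_2\rangle\big)dw\Big]\tag{8}$$
is closed, because $H_\eta+R$ is symmetric. Its integral at fixed volume is the Klein–Gordon product
$$\Omega(\Psi_1,\Psi_2)=\frac1{4i}\int_{\alpha=\mathrm{const}}\big(\bar\Psi_1\partial_\alpha\Psi_2-\Psi_2\partial_\alpha\bar\Psi_1\big)\,du\,ds .$$
This is the current underlying the probabilistic interpretation of [3]. We call $\Omega(\Psi,\Psi)$ the charge of $\Psi$.

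## 3. An Energy Inequality along the Corner

Fix $I=[u_0,u_1]$ and $w_1$, and call $\mathcal C=I\times(-\infty,w_1]\times\mathbb R$ a *channel*. In this section $\xi=\pm e^w$ may have either sign.

Let $P_\eta\psi=G$. We assume that $\psi$ is smooth and that its derivatives decay faster than any exponential in $s$, locally uniformly in $(u,w)$. We may also add to $\psi$ a term $g(u)\chi_0$ with $g\in H^1(I)$, in which case the identities below hold for almost every $u$.

There are two cases. We use the upper sign when $\psi$ vanishes at $u_0$, and the lower sign when it vanishes at $u_1$. For $\lambda\ge1$, put $m=e^{\mp\lambda u}$ and $q[\psi]=\|\psi_s\|^2+\|\cosh s\,\psi\|^2$, and define the following functions of $w$:
$$\mathcal E=\int_I m\|\psi_u\|^2,\quad \mathcal B=\int_I m\,h[\psi],\quad \mathcal M=\int_I m\|\psi\|^2,\quad \mathcal Q=\int_I m\,q[\psi],\quad \mathcal G=\int_I m\|G\|^2 .$$
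Constants $C$ may depend on the channel and on other fixed parameters. They do not depend on $\lambda$ until its value has been fixed.

From (4) and (7) we have, on $\mathcal C$,
$$\mathcal Q\le C(\mathcal B+\mathcal M),\qquad |\langle\psi,(\partial_uH_\eta)\psi\rangle|\le Cq,\qquad \|R\psi\|+\|R_w\psi\|\le Ce^wq^{1/2}.\tag{9}$$
Taking the real part of the product of the equation with $\psi_u$ gives
$$\partial_w\|\psi_u\|^2+\tfrac12\partial_u\big(h[\psi]\big)-\tfrac12\langle\psi,(\partial_uH_\eta)\psi\rangle=\mathrm{Re}\langle G-R\psi,\psi_u\rangle .$$

We multiply by $m$ and integrate over $I$. One boundary term vanishes, and the other can be dropped because $h\ge0$. Hence
$$\pm\mathcal E'+\tfrac\lambda2\mathcal B\le C\mathcal Q+\big(\mathcal G^{1/2}+Ce^w\mathcal Q^{1/2}\big)\mathcal E^{1/2}.$$
We use $Ce^w(\mathcal{QE})^{1/2}\le\mathcal Q+C^2e^{2w}\mathcal E$ and the first bound in (9). For all sufficiently large $\lambda$ this gives
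$$\boxed{\ \pm\mathcal E'+\tfrac\lambda4\mathcal B\le C\mathcal M+Ce^{2w}\mathcal E+(\mathcal{GE})^{1/2}.\ }\tag{10}$$

Finally, integration by parts in $u$ gives $\lambda\mathcal M\le2(\mathcal{ME})^{1/2}$, which is the Hardy inequality
$$\mathcal M\le4\mathcal E/\lambda^2 .\tag{11}$$

## 4. Exact Non-Singular States

We call a function of $(u,\xi,s)\in\mathbb R^3$ *regular* if it satisfies three conditions:

- it is smooth;
- it vanishes for $u\le u_0$, for some $u_0$;
- each of its derivatives is $O(e^{-k|s|})$ for every $k$, locally uniformly in $(u,\xi)$.

A regular function is thus smooth across the horizon and is supported where $a_1a_2$ is bounded away from zero. We now find all regular solutions, by posing data on the horizon as in the theory of radiation fields [16].

### 4.1. Inversion of the Constraint from the Horizon

Fix $u_0$ and the sign of $\xi=\pm e^w$. For real $\gamma$, let $X_\gamma$ be the space of smooth functions of $(u,w,s)$ that vanish for $u\le u_0$ and satisfy
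$$\big\|e^{-\gamma w}e^{k|s|}\partial^\nu\psi\big\|_{L^2(\mathcal C)}<\infty$$
for all $k$, all multi-indices $\nu$, and all $u_1,w_1$. By Sobolev embedding these seminorms make $X_\gamma$ complete. The spaces decrease as $\gamma$ increases. We show that
$$P_\eta:X_\gamma\to X_\gamma\ \text{ is a bijection for every }\gamma>0 .\tag{12}$$

Let $\psi\in X_\gamma$ and $\rho=\exp(-2\gamma w-\frac12Ce^{2w})$, with $C$ the constant in (10). Take $\lambda$ so large that $4C/\lambda^2\le\gamma/2$. Then (10), with the upper sign, and (11) give
$$(\rho\mathcal E)'+\gamma\rho\mathcal E+\tfrac\lambda4\rho\mathcal B\le\rho\,\mathcal G/(2\gamma).$$
Since $\rho\mathcal E$ is integrable, it tends to zero along a sequence $w\to-\infty$. Integrating, and using (9) and (11), we find
$$\int_{-\infty}^{w_1}\rho\,\mathcal Q\,dw\le\frac C\lambda\int_{-\infty}^{w_1}\rho\,\mathcal G\,dw .\tag{13}$$

We apply (13) to $e^{ks}\psi$, for both signs of $k$, using
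$$P_\eta(e^{ks}\psi)=e^{ks}P_\eta\psi-2k\,\partial_s(e^{ks}\psi)+k^2e^{ks}\psi .$$
For large $\lambda$, the last two terms are absorbed by the left side of (13). Once $\lambda$ is fixed, $m$ and $\rho e^{2\gamma w}$ are bounded above and below on $\mathcal C$. Therefore
$$\|e^{-\gamma w}e^{k|s|}\psi\|_{L^2(\mathcal C)}\le C\|e^{-\gamma w}e^{k|s|}P_\eta\psi\|_{L^2(\mathcal C)} .$$
This proves injectivity.

The commutator $[P_\eta,\partial^\nu]$ contains only derivatives of order less than $|\nu|$, with coefficients bounded by $Ce^{2|s|}$ on $\mathcal C$. By induction on $|\nu|$, every seminorm of $\psi$ is bounded by finitely many seminorms of $P_\eta\psi$.

For surjectivity, let $G\in X_\gamma$. Multiply it by standard cutoffs in $u/n$, $w/n$ and $s/n$, obtaining compactly supported $G_n\to G$ in $X_\gamma$. A wave equation with a smooth potential on Minkowski space has a smooth retarded solution for every smooth compactly supported source, and this solution is supported in the causal future of the source [17].

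Let $\psi_n$ be the retarded solution with source $G_n$. Its support lies in $u\ge u_0$ and meets every channel in a compact set, so $\psi_n\in X_\gamma$. The estimates just proved show that $(\psi_n)$ is a Cauchy sequence. Its limit solves $P_\eta\psi=G$, which proves (12).

### 4.2. Classification of the Regular Solutions

Let $\eta=1$, and let $g(u)$ be smooth and zero for $u\le u_0$. Since $g\chi_0$ is independent of $w$ and $H_1\chi_0=0$, we have $P_1(g\chi_0)=Rg\chi_0$. This function belongs to $X_\gamma$ for all $\gamma<1$. By (12),
$$\Psi=g\chi_0-P_1^{-1}(Rg\chi_0)\tag{14}$$
is an exact solution on each side of the horizon, and $\Psi-g\chi_0\in X_\gamma$ for all $\gamma<1$.

To establish smoothness in $\xi$, put
$$\Psi^{(n)}=\xi^n\partial_\xi^n\Psi=\partial_w(\partial_w-1)\cdots(\partial_w-n+1)\Psi .$$
The operator $\xi^n\partial_\xi^n$ commutes with $2\partial_u\partial_w+H_1$, and $R$ is quadratic in $\xi$. Hence
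$$P_1\Psi^{(n)}=-n(\xi\partial_\xi R)\Psi^{(n-1)}-\tfrac12n(n-1)(\xi^2\partial_\xi^2R)\Psi^{(n-2)} .\tag{15}$$

We claim that $\Psi^{(n)}\in X_\gamma$ for all $\gamma<n$. This holds for $n=0$. Suppose it holds for all orders below $n\ge1$. Then the right side of (15) lies in $X_\gamma$ for all $\gamma<n$. We already know that $\Psi^{(n)}\in X_{1/2}$. Existence in $X_\gamma$ and uniqueness in $X_{1/2}$ then prove the claim.

Sobolev embedding now gives, on every channel,
$$|\partial_\xi^n\partial_u^a\partial_s^b\Psi|\le C|\xi|^{-1/2}e^{-k|s|}\qquad\text{for all }n,a,b,k .$$
The factor $|\xi|^{-1/2}$ is integrable. The bound at order $n+1$ therefore shows that the derivative of order $n$ extends continuously to $\xi=0$, with the same decay in $s$. Thus $\Psi$ is smooth up to the horizon from either side, with boundary value $g\chi_0$.

On both sides, the Taylor coefficients $f_n(u,s)$ of $\Psi$ in $\xi$ vanish for $u\le u_0$ and satisfy
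$$(2n\,\partial_u+H_1)f_n=-r_1f_{n-1}-r_2f_{n-2},\qquad f_0=g\chi_0,\quad f_{-1}=0 .$$
Suppose the two sets of coefficients agree below order $n\ge1$. Their difference $\delta$ at order $n$ satisfies $n\,\partial_u\|\delta\|^2=-h[\delta]\le0$, and so it vanishes. The two sides therefore join into one regular solution, which we denote by $\Psi_g$.

Conversely, let $\Psi$ be a regular solution for any $\eta$. Setting $\xi=0$ in (3) gives $H_\eta\Psi|_{\xi=0}=0$. By (6), the boundary value is zero if $\eta<1$, and has the form $g\chi_0$ if $\eta=1$. A regular solution with zero boundary value belongs to $X_{1/2}$ on each side, so it vanishes by (12). We have proved the following.

> **Result 1.** For $-1\le\eta<1$, the only regular solution of (3) is zero. For $\eta=1$, every smooth $g$ with support bounded below determines exactly one regular solution $\Psi_g$ with $\Psi_g|_{\xi=0}=g\chi_0$, and every regular solution has this form. The solution $\Psi_g$ vanishes for $u\le\inf\operatorname{supp}g$.

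The support property says that these states cannot leave the corner as the volume shrinks. On the horizon, $\beta_-$ has the distribution $\chi_0^2$. Integration by parts shows that $4z\,s\sinh s$ has mean value $1$ in this distribution. Since $s\sinh s\ge s^2$, restoring units gives
$$\overline{\beta_-^2}\le\frac{\ell^2}{48\,a_1a_2}.\tag{16}$$
This is the exact form of the small frozen anisotropy envisaged in [4–6].

The condition $\eta=1$ remains necessary if a real constant $\mu$ is added to $P_\eta$. Such a constant is produced by a massless scalar field of definite momentum. It is also produced by an ordering term $b\,\partial_\alpha$, after the usual rescaling of $\Psi$ by a power of the volume.

Indeed, the eigenvalues of $H_\eta(u)$ are simple and analytic in $u$, since the operators form an analytic family with a fixed form domain [18]. By (6), they all diverge as $u\to\infty$, except for the zero eigenvalue at $\eta=1$. Unless $(\eta,\mu)=(1,0)$, the operator $H_\eta+\mu$ therefore has a kernel for at most countably many $u$. The boundary value of a regular solution then vanishes by continuity. Applying (13) with $G=-\mu\Psi$ and large $\lambda$ gives $\Psi=0$.

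### 4.3. The Curvature at Zero Volume

Let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$ and put $\sigma_i=a_ja_k$. In vacuum, the eigenvalues of the self-dual Weyl tensor are expressed through the Ashtekar connection [13,14] as
$$\mathcal W_i=\frac{A_jA_k-A_i}{\sigma_i},\qquad A_i=\frac12\frac{\partial\Phi}{\partial\sigma_i}-i\dot a_i ,$$
where the dot denotes the proper-time derivative. In our units the connection is quantized as $\hat A_i=\frac12e^{-\Phi}\partial_{\sigma_i}e^{\Phi}$.

Put $D_i=2\sigma_i\hat A_i=e^{-\Phi}\vartheta_ie^{\Phi}$, where
$$\vartheta_1=\partial_w-\partial_s,\qquad \vartheta_2=\partial_w+\partial_s,\qquad \vartheta_3=\partial_u-\tfrac12\partial_w .$$
With the triads ordered to the left, the Weyl operators are
$$\hat{\mathcal W}_i=\frac{D_jD_k-2x_iD_i}{4z^2x_3},\qquad \sum_i\hat{\mathcal W}_i=\frac{P_1}{4z^2x_3}.\tag{17}$$
Thus the equation with $\eta=1$ says precisely that the quantum Weyl tensor is trace-free.

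On an arbitrary regular function, $\hat{\mathcal W}_i$ generally produces a pole at $x_3=0$. For example, the singular part of $\hat{\mathcal W}_3\Psi$ is $-L^2\Psi/(4z^2x_3)$. We show that the poles cancel on $\Psi_g$.

Let $F=g/\sqrt{2K_0(4z)}$. The functions $\Psi_g$ and $e^{-\Phi}F(u)$ agree on the horizon, so
$$\Psi_g=e^{-\Phi}F+x_3\tilde\Psi$$
with $\tilde\Psi$ regular. Each $D_i=\vartheta_i+x_j+x_k-x_i$ preserves the class of functions of the form $x_3\times$(regular). Hence $\hat{\mathcal W}_i(x_3\tilde\Psi)$ is regular.

For the first term, $\vartheta_1$ and $\vartheta_2$ annihilate every function of $u$. Therefore
$$\hat{\mathcal W}_1(e^{-\Phi}F)=\hat{\mathcal W}_2(e^{-\Phi}F)=0,\qquad \hat{\mathcal W}_3(e^{-\Phi}F)=-\frac{e^{-\Phi}F'}{2z^2}.$$
It follows that all three functions $\hat{\mathcal W}_i\Psi_g$ are regular.

### 4.4. Normalizability and Flux through the Horizon

Now let $g$ have compact support, and fix a volume $\alpha$. The corresponding slice is $w=w_*(u)=6\alpha-3u/2$. The solution vanishes for small $u$ and decays rapidly in $s$, so only the limit $u\to\infty$ needs to be controlled.

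Take $u>\max(0,\sup\operatorname{supp}g)$ and $w\le w_*(u)$. There $\Psi=\Psi_g$ and its derivatives are $O(e^w)$, locally uniformly in $u$, and $x_3\le e^{6\alpha}z^{-2}$. By (7),
$$\|R\Psi\|\le Ce^{-u}\big(h[\Psi]^{1/2}+\|\Psi\|\big),$$
where $C$ depends only on $\alpha$. Multiplying the equation by $\Psi_w$ gives
$$\partial_u\|\Psi_w\|^2+\tfrac12\partial_w\big(h[\Psi]\big)=-\mathrm{Re}\langle R\Psi,\Psi_w\rangle .\tag{18}$$

Define
$$Y(u)=\int_{-\infty}^{w_*}e^{-w}\|\Psi_w\|^2dw,\qquad Z(u)=\int_{-\infty}^{w_*}e^{-w}h[\Psi]\,dw .$$
As in (11), $\int_{-\infty}^{w_*}e^{-w}\|\Psi\|^2dw\le4Y$. We integrate (18) against $e^{-w}$. Both boundary terms at $w_*$ can be dropped, because $h\ge0$ and $w_*'<0$. Hence
$$Y'+\tfrac12Z\le Ce^{-u}\big(Z^{1/2}+2Y^{1/2}\big)Y^{1/2}.$$
This implies $Y'\le Ce^{-u}Y$, so $Y$ is bounded. The Cauchy–Schwarz inequality then yields
$$\|\Psi(u,w_*)\|^2+\int_{-\infty}^{w_*}\|\Psi\|\,\|\Psi_w\|\,dw\le3e^{w_*}Y\le Ce^{-3u/2}.\tag{19}$$

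The first term in (19) shows that $\Psi_g$ is square-integrable on the slice. The second shows that the flux through the segment $u=u_1$, $w\le w_*(u_1)$ tends to zero as $u_1\to\infty$. We apply Stokes' theorem to (8) on the region bounded by this segment, the slice and the horizon, using $\langle\chi_0,\partial_u\chi_0\rangle=0$. Together with Section 4.3, this proves the following.

> **Result 2.** Let $\eta=1$. For every $g$ as in Result 1, the functions $\hat{\mathcal W}_i\Psi_g$ are smooth across the horizon and decay faster than any exponential in $\beta_-$. If $g$ has compact support, then $\Psi_g\in L^2(d\beta_+d\beta_-)$ at every volume, and
> $$\Omega(\Psi_g,\Psi_g)=\int\mathrm{Im}(\bar g\,g')\,du .\tag{20}$$
> Here the integral defining $\Omega$ is the limit of the integrals over $u\le u_1$. The right side of (20) is the flux through the horizon.

In particular, $\sum_i|\hat{\mathcal W}_i\Psi_g|^2$ stays bounded as the volume goes to zero at finite $u$. This quantity is the normal-ordered counterpart of the Bel–Robinson energy density. The charge (20) is positive for $g=e^{ipu}b(u)$, with $p>0$ and $b$ a non-zero real envelope. Envelopes with disjoint supports give an infinite-dimensional space of non-singular states on which the charge is positive definite.

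## 5. The Fate of an Arbitrary Wave Packet

We return to $\xi>0$ and general $\eta$. Let $\Psi$ be the solution with arbitrary smooth, compactly supported Cauchy data at $\alpha=\alpha_0$.

By finite propagation speed, there is a $u_1$ such that $\Psi=0$ when $u\ge u_1$ and $\alpha\le\alpha_0$. Choose any $u_0<u_1$, and choose $w_1$ so that the channel lies in $\alpha\le\alpha_0$. For bounded $w$, the support of $\Psi$ in the channel is compact. Section 3 therefore applies with the lower sign.

### 5.1. Growth and Decay along the Corner

We first need a rough bound. Take $G=0$ in (10), use (11), and choose $\lambda$ so that $4C/\lambda^2\le1/4$. Gronwall's inequality gives $\mathcal E\le Ce^{-w/4}$. Integrating (10) then gives $\int_w^{w_1}\mathcal B\le Ce^{-w/4}$. Hence, for $\Psi$,
$$\mathcal M\le Ce^{-w/4},\qquad \int_{-\infty}^{w_1}e^w\mathcal Q\,dw<\infty .\tag{21}$$
These bounds hold for every $\lambda$, with different constants, because the weights are equivalent on $I$.

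Next, let $\psi$ vanish at $u_1$ and solve $P_\eta\psi=G$. Put $r=\langle\chi_0,\psi_u\rangle$ if $\eta=1$, and $r=0$ otherwise. We prove the decay criterion
$$\int_{-\infty}^{w_1}\!\mathcal G^{1/2}dw<\infty,\quad \int_{-\infty}^{w_1}\!\!\int_I|r|^2du\,dw<\infty\quad\Longrightarrow\quad\sup_{w\le w_1}\mathcal E<\infty,\quad\psi\in L^2(\mathcal C).\tag{22}$$

The main step is the inequality
$$\mathcal M\le C\Big(\mathcal B+\int_Im|r|^2du\Big),\tag{23}$$
with $C$ independent of $\lambda\ge1$. For $\eta<1$ it follows directly from (6). For $\eta=1$, (6) controls $\psi^\perp$. The remaining component $\psi_0=\langle\chi_0,\psi\rangle$ vanishes at $u_1$ and obeys
$$\partial_u\psi_0=r+\langle\partial_u\chi_0,\psi^\perp\rangle .$$
The Hardy inequality (11), applied to $\psi_0$, completes the proof of (23).

Inserting (23) into (10) and taking $\lambda$ large gives
$$-\mathcal E'+\tfrac\lambda8\mathcal B\le C\int_Im|r|^2du+\big(Ce^{2w}+\mathcal G^{1/2}\big)(1+\mathcal E).$$
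By Gronwall's inequality, $\mathcal E$ is bounded and $\mathcal B$ is integrable. Then (23) shows that $\mathcal M$ is integrable, which proves (22).

### 5.2. The Taub Amplitude

For $\eta<1$ we set $g=0$. For $\eta=1$, we consider $j=\langle\chi_0,\Psi_u\rangle$. Projecting the equation on $\chi_0$ removes $H_1$ and leaves
$$2\,\partial_wj=-\langle R\chi_0,\Psi\rangle .$$
By (21), $\|\partial_wj\|_{L^2(I)}\le Ce^{7w/8}$. Thus $j$ converges in $L^2(I)$, at the same rate, to a function $j_\infty$. We define the *Taub amplitude* by
$$g(u)=-\int_u^{u_1}j_\infty(u')\,du' .$$
Since $u_0$ is arbitrary, this defines $g\in H^1_{\rm loc}(\mathbb R)$, with $g=0$ for $u\ge u_1$.

We apply (22) to two functions.

- The function $\psi=\Psi-g\chi_0$ has source $G=-Rg\chi_0$, so $\mathcal G^{1/2}=O(e^w)$. If $\eta=1$, then $r=j-j_\infty$, which is square-integrable.
- Its derivative $\psi_w=\Psi_w$ has source $G=-R_w\Psi$. By (9), (21) and the Cauchy–Schwarz inequality, $\mathcal G^{1/2}$ is integrable. If $\eta=1$, then $r=\partial_wj$, which is square-integrable.

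Hence $\psi$ and $\psi_w$ belong to $L^2(\mathcal C)$, and $\Psi_u$ is bounded in $L^2(I\times\mathbb R)$, uniformly in $w$. It follows that
$$\int_I\sup_{w\le W}\|\psi\|^2du\le2\int_I\int_{-\infty}^W\|\psi\|\,\|\psi_w\|\,dw\,du\longrightarrow0\qquad(W\to-\infty).\tag{24}$$
This gives convergence both on the slices $w=\mathrm{const}$ and on the slices $\alpha=\mathrm{const}$.

The flux through a section $w=\mathrm{const}$ of the channel is $\int_I\mathrm{Im}\langle\Psi,\Psi_u\rangle\,du$. In the decomposition $\Psi=g\chi_0+\psi$, the contribution of $\psi$ in the first slot tends to zero by (24). The flux therefore converges to $\int_I\mathrm{Im}(\bar gg')\,du$.

### 5.3. An Overlap Formula and Genericity

Let $\eta=1$ and $k\in C_c^\infty(\mathbb R)$, and enlarge $I$ so that its interior contains the support of $k$. Consider the form (8) for the pair $(\Psi_k,\Psi)$. In the region $\alpha\le\alpha_0$, it vanishes on both $u=u_0$ and $u=u_1$.

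We can therefore move its integral from $\alpha=\alpha_0$ to a section $w=\mathrm{const}$. On that section $\Psi_k=k\chi_0+O(e^w)$, and the same estimate holds after one $u$ derivative. Letting $w\to-\infty$ and using Section 5.2 gives
$$\Omega(\Psi_k,\Psi)=\frac1{2i}\int(\bar kg'-\bar k'g)\,du=-i\int\bar k\,g'\,du .\tag{25}$$
The left side is an integral of the initial data, so (25) determines $g$ from those data.

If $k\ne0$, the Cauchy data of $\Psi_k$ at $\alpha_0$ are not identically zero, by uniqueness for the Cauchy problem. Thus $\Omega(\Psi_k,\cdot)$ is a non-zero continuous linear functional on the space of $C_c^\infty$ data. Moreover, linearly independent functions $k$ give linearly independent functionals.

If $g$ vanishes on an open interval $J$, the data lie in the kernel of all these functionals with $k\in C_c^\infty(J)$. Each such kernel, for $k\neq0$, is a closed hyperplane. We have proved the following.

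> **Result 3.** Let $\Psi$ solve (2) with smooth, compactly supported Cauchy data. There is a function $g\in H^1_{\rm loc}(\mathbb R)$ such that, for every $u_0$,
> $$\lim_{\alpha\to-\infty}\int_{u\ge u_0}|\Psi-g\chi_0|^2\,du\,ds=0 .$$
> The difference $\Psi-g\chi_0$ is square-integrable over each of the channels above. The limiting flux through the part $u\ge u_0$ of the horizon is $\int_{u_0}^\infty\mathrm{Im}(\bar gg')\,du$.
>
> If $-1\le\eta<1$, then $g=0$ for all data.
>
> If $\eta=1$, then $g$ is determined by (25). For each open interval $J$, the data for which $g$ vanishes on $J$ have infinite codimension, and their complement contains an open dense set.

A cosmological constant adds a multiple of $z^2x_3$ to $R$. This preserves every property of $R$ used for Results 1 and 3, so both also hold in that case.

## 6. Discussion and Conclusions

The corner scenario of [4–6] is false for the equation in which it was proposed. At $\eta=0$, no part of a compactly supported packet reaches zero volume with $a_1a_2$ bounded away from zero, and the flux through the Taub horizon vanishes.

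A heuristic argument shows what the first WKB order misses. A transverse energy $\varepsilon(u)>0$ gives the dispersion relation $2p_up_w=\varepsilon$, and hence a drift $du/dw=\varepsilon/(2p_u^2)$. This drift is very slow for a semiclassical universe, but it acts over an infinite range of $w$.

The scenario becomes an exact statement once the ordering term cancels that energy. At $\eta=1$ there is an infinite-dimensional family of normalizable solutions of the full Bianchi IX equation that remain in the corner and continue smoothly through $a_3^2=0$. They have a residual anisotropy bounded by (16), and the Weyl operators (17) are finite on them. Furthermore, a generic quantum packet has a non-zero Taub component, although Taub solutions are exceptional in the classical theory [1].

These conclusions have three limits. First, a generic packet need not send all of its charge through the corners, and we have not shown that the rest of it is non-singular. Second, the curvature bound concerns the operators (17) and the normal-ordered density built from them; other orderings of quadratic invariants can contain divergent zero-point contributions. Third, we have treated the diagonal homogeneous model in the direction of decreasing volume. The inhomogeneous extension proposed in [5] remains open.
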